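\documentclass[12pt]{article}
\title{One quantifier over $\mathbb{C}(t)$: stability without henselianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\st}{\operatorname{st}}

\begin{document}
\maketitle

\begin{abstract}
Every formula with one quantifier is stable in the field $\C(t)$. This is sharp, since two quantifiers are known to give the strict order property. With the $t$-adic valuation, which is not henselian, every formula with one quantifier is NIP. So in characteristic zero the stable fields conjecture and the henselianity conjecture both fail for this class of formulas. The proof rests on an unconditional uniformity theorem for rational points over function fields.
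\end{abstract}

\section{Introduction}
The model theory of fields has three long-standing conjectures of a similar shape.
\begin{itemize}
\item The \emph{stable fields conjecture}: infinite stable fields are separably closed.
\item The \emph{henselianity conjecture}: NIP valued fields are henselian.
\item The \emph{Shelah conjecture}: infinite NIP fields are separably closed, real closed, or henselian.
\end{itemize}
Johnson proved the second in positive characteristic \cite{J1}, and the last two for dp-finite fields \cite{J6}. The first is known for large fields \cite{JTWY}, for strongly stable fields \cite{JY}, and in positive characteristic \cite{CFTY}. All three are open in characteristic zero.

The usual way to show that a field is unstable, or has the independence property, is to pass to a finite extension and use a formula asserting that some polynomial has a root; see \cite{Duret,KSW,JTWY,CFTY}. We show that this cannot work in general. Say that a formula $\exists \bar z\,\theta(\bar x,\bar y,\bar z)$ has \emph{algebraic witnesses} if $\theta$ is quantifier-free and forces $\bar z$ to be algebraic over $\bar x\bar y$.

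\begin{theorem}\label{A}
In the field $\C(t)$, every formula $\exists z\,\theta(\bar x,\bar y,z)$, with $\theta$ quantifier-free and $z$ a single variable, is stable. So is every formula with algebraic witnesses. The same holds in every finite extension of $\C(t)$.
\end{theorem}

\begin{theorem}\label{B}
In $\C(t)$ with the $t$-adic valuation, all formulas of these two kinds are NIP.
\end{theorem}

The field $\C(t)$ was the standard test case for the stable fields conjecture. Conant, Freitag, Terry, and Ye, and independently Dembner and Franklin, recently showed that it has the strict order property. The formula in \cite[\S3]{CFTY} has two existential quantifiers, so Theorem~\ref{A} is sharp. Theorem~\ref{B} may be compared with Soto Moreno's theorem that valued fields of positive characteristic are henselian as soon as their existential formulas are NIP \cite{SM}.

These results do not settle any of the three conjectures, which concern formulas of arbitrary complexity. They refute the versions of the first two in which only the formulas above are assumed tame.

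Both theorems come from a structure theorem for \emph{grids} of rational points, Theorem~\ref{main}. Suppose that a polynomial $P(a_i,b_j,T)$ has a root for every $i$ and $j$ in a large grid. Then on a large subgrid, the root is a rational function of data depending on $i$, data depending on $j$, and constants. The simplest case is the following.

\begin{theorem}\label{C}
For each $n\ge 2$ there is an $N$ with the following property. If $a_1,\dots,a_N$, $b_1,\dots,b_N$ are distinct elements of $\C(t)$, and every $a_i-b_j$ is an $n$th power, then some element of $\mathrm{PGL}_2(\C(t))$ carries all of them into $\PP^1(\C)$.
\end{theorem}

In particular, the curves $\{y_i^n=a_i-x,\ i\le N\}$ have a uniformly bounded number of $\C(t)$-points, unless all cross-ratios of the $a_i$ are constant. Uniformity of this kind is predicted by Lang's conjectures, as in \cite{CHM}.

The proof has three steps, which we discuss in turn.

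\subsection{From grids to small points}
The derivative of a rational function has no new poles, whereas the derivative of an algebraic function usually acquires poles along the branch locus. So if a cover splits over all the points $(a_i,b_j)$, these points must almost avoid the branch divisor, unless that divisor is invariant under the derivation. When one side of the grid is constant, this idea is familiar from work on B\"uchi's problem; compare \cite{Vojta,Pasten}. When both sides move, avoidance is not yet a contradiction. We intersect fibers of the branch divisor and obtain a curve with infinitely many \emph{small} points of bounded degree. In the invariant case we obtain infinitely many solutions of a first-order differential equation.

\subsection{Ruling out small points}
Equidistribution, proved by the variational method of \cite{SUZ,Yuan}, shows that small points generate almost unramified extensions. They therefore give curves of low genus on a surface, and these curves cross in few points. Langer's orbifold Bogomolov--Miyaoka--Yau inequality \cite{Langer} then forces the configuration to be almost isotrivial. The same argument gives a uniform form of the Darboux--Jouanolou theorem \cite{Jouanolou}. For recent uniformity results on small points in abelian varieties and dynamical systems, see \cite{LY,GG,JX}; we do not use them.

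\subsection{Choosing the scale}
We work in an ultrapower and measure heights against one hyperinteger $H$ at a time. This is the point of view of globally valued fields \cite{GVF}, and Proposition~\ref{avoid} was suggested by Ben Yaacov and Hrushovski's canonical amalgam of such fields. The first two steps only move a configuration from scale $H$ to a scale $o(H)$. To finish, we attach an intrinsic scale to the branch divisor and descend the cover to it.

\subsection{Outline}
Section~\ref{sec:heights} sets up heights. In \S\ref{sec:small} we show that small points are almost unramified, and in \S\ref{sec:surfaces} we apply Langer's inequality. Section~\ref{sec:branch} analyzes branch divisors at a fixed scale. The structure theorem is proved in \S\ref{sec:descent}, and Theorems~\ref{A}--\ref{C} are deduced in \S\ref{sec:end}.

\section{Heights and scales}\label{sec:heights}
Let $D=d/dt$. If $K/\C(t)$ is finite, normalize its places $v$ to extend those of $\C(t)$, and write $\int$ for the sum over $v$ with weights $e_v/[K:\C(t)]$, where $e_v$ is the ramification index. Put
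\[h(x_0:\dots:x_r)=-\int \min_i v(x_i),\qquad h(x)=h(1:x).\]
Take the structure $(\C(t)^{alg},\C(t),\C,t,D,h)$, with an extension of the $t$-adic valuation, and Skolemize it in a countable language. We work in a non-principal ultrapower over $\N$, which is $\aleph_1$-saturated. Let $\F$ and $\kk$ be the ultrapowers of $\C(t)$ and $\C$, and let $\Omega$ be the field-theoretic algebraic closure of $\F$. For $L\subseteq\F$, write $L^{\rel}$ for its algebraic closure in $\F$ and $\bar L$ for its algebraic closure in $\Omega$. The \emph{degree} of a point is its degree over $\F$.

A finite extension of $\F$ is an ultraproduct of function fields of complex curves $B$, and geometry over $B$ is understood coordinatewise. Heights, genera, and intersection numbers may thus be nonstandard. The letters $C,M,N,d,m,n,\varepsilon,\delta$ always denote standard numbers, and $C$ may change from line to line.

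For a hyperinteger $H\ge0$, let
\[\Omega_H=\{x\in\Omega : h(x)=O(H)\},\qquad L_H=L\cap\Omega_H .\]
Define $\Omega_{o(H)}$ similarly. These are algebraically closed fields, and $\F_0=\kk$, $\F_1=\kk(t)$. For $x\in\F$ and every place $v$,
\begin{equation}\label{reg}
v(Dx)\ge 2\min(0,v(x)).
\end{equation}
So $\F_H$ and $\Omega_H$ are differential fields. If $K/\F$ is generated by finitely many elements of $\Omega_H$, its curve has genus $O(H)$. Until \S\ref{sec:branch}, assume $H\ge1$.

Let $X$ be an $n$-dimensional variety over $\Omega_H$. A \emph{system} on $X$ is a finite tuple of rational functions over $\Omega_H$, not all zero. The sum of two systems is the tuple of products, so heights add; we also allow positive rational multiples. Finitely many systems define morphisms, hence nef classes, on a normal projective model $\mathcal X\to B$. Their intersection numbers, divided by $\deg(B/\PP^1)$, do not depend on the model. They are $O(H)$, because a top self-intersection is the height of a Chow form defined over $\Omega_H$. Write $f$ for the system $(1:t)$.

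We need a uniform version of Siu's inequality \cite[Theorem 2.2.15]{Laz}.

\begin{lemma}\label{siu}
Let $P,Q$ be systems, with $P$ birational onto its image. Suppose that
\[P^{n+1}-(n+1)P^nQ\ge\varepsilon H.\]
Then $h(Q(p))\le h(P(p))$ for all $p\in X(\Omega)$ outside a proper closed subset defined over $\Omega_H$.
\end{lemma}
\begin{proof}
In this proof degrees are not normalized. Let $\cS_m$ be the $\OO_B$-module spanned by the monomials of degree $m$ in $P$. For $m$ beyond the Gotzmann number of $P(X)$, which is standard, $\cS_m$ is the direct image of $\OO(m)$ from the flat closure of $P(X)$ over $B$, and the higher direct images vanish. So $\deg\cS_m$ is a polynomial in $m$ with leading term $P^{n+1}m^{n+1}/(n+1)!$. Each of its standard values is the height of a point of a Grassmannian over $\Omega_H$. By interpolation and Riemann--Roch,
\[h^0(\cS_m)\ge P^{n+1}m^{n+1}/(n+1)!-Cm^nH.\]
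In the same way, the image of $\cS_m$ on a general member of $|Q|$ has at most $P^nQ\,m^n/n!+Cm^{n-1}H$ independent sections; here we use $h^0\le\deg+\operatorname{rank}$ for globally generated bundles. So for a large standard $m$, some non-zero section of $\cS_m$ vanishes on $m$ general members of $|Q|$. This section has coefficients in $\Omega_H$, and it shows that $m(P-Q)$ is effective. The inequality holds wherever the section is non-zero.
\end{proof}

\section{Small sequences}\label{sec:small}
Fix a non-principal ultrafilter $\VV$ on $\N$; limits and ``almost all'' refer to $\VV$ or its tensor powers. A sequence $p_j\in X(\Omega)$ is \emph{generic} if almost all $p_j$ avoid any given proper closed subset. It is \emph{$H$-bounded} if the $p_j$ have bounded degree and height at most $CH$. The \emph{type} of an $H$-bounded generic sequence is the function
\[\alpha(P)=\lim_j \st\bigl(h(P(p_j))/H\bigr)\]
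on systems. Taking $Q$ to be a multiple of $f$ in Lemma~\ref{siu} gives Zhang's inequality for birational $P$:
\begin{equation}\label{zhang}
P^{n+1}\le (n+1)(P^nf)\,\alpha(P)H+o(H).
\end{equation}

\begin{definition}
An $H$-bounded generic sequence on a curve $\Gamma$ is \emph{small} if for every $\varepsilon>0$ there is a non-constant $x\in\Omega_H(\Gamma)$ with $\alpha(1:x)\le\varepsilon\deg x$.
\end{definition}

\subsection{Equidistribution}
\begin{lemma}\label{equi}
Let $\alpha,\beta$ be types on $\Gamma\times\Gamma'$ with the same two marginals, both small. Then $\alpha=\beta$.
\end{lemma}
\begin{proof}
It suffices to compare $\alpha$ and $\beta$ on a birational system $\Lambda$. Given $\varepsilon\le1$, take functions $x,x'$ witnessing smallness. After taking powers they have the same degree $N$. Let $L=((1:x)+(1:x'))/N$. Then $L^3=0$, $L^2f=2$, and $\alpha(L),\beta(L)\le2\varepsilon$, while $L\Lambda f$ does not depend on $\varepsilon$. By \eqref{zhang} for $L+\Lambda$, all triple products of $L$ and $\Lambda$ are at most $CH$, with $C$ independent of $\varepsilon$. Write $L^2\Lambda=2IH$, and let $\theta>0$ be a small rational.

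Applying \eqref{zhang} to $L+\theta\Lambda$ gives $I\le\beta(\Lambda)+C(\theta+\varepsilon/\theta)$. Next, put
\[P=L+\theta\Lambda+\lambda f,\qquad Q=2\theta\Lambda,\qquad \lambda=\theta(I+C'\theta)H.\]
Then $P^3\ge12\theta IH+6C'\theta^2H$ and $3P^2Q\le12\theta IH+C\theta(\theta H+\lambda)$. If $C'$ is large and $\theta<1/C'$, Lemma~\ref{siu} applies and gives $\alpha(\Lambda)\le I+C'\theta+2\varepsilon/\theta$. Let $\varepsilon\to0$ and then $\theta\to0$. We get $\alpha(\Lambda)\le\beta(\Lambda)$, and the reverse inequality holds by symmetry.
\end{proof}

For non-proportional vectors $u,u'$, let $\lambda_v(u,u')=v(u\wedge u')-v(u)-v(u')$, where $v$ of a vector is the least valuation of a coordinate. This is the usual ultrametric proximity in projective space, and $\int\lambda_v(u,u')=h(u)+h(u')-h(u\wedge u')$.

\begin{lemma}\label{separate}
If $(p_j)$ is small and $\varepsilon>0$, there is a non-constant system $y$ with
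\[\lim_j\lim_l\st\Bigl(\frac1H\int\lambda_v(y(p_j),y(p_l))\Bigr)\le\varepsilon.\]
If $\Gamma$ and the functions witnessing smallness are defined over $K_0$, then $y$ is defined over the field generated over $K_0$ by finitely many $p_j$.
\end{lemma}
\begin{proof}
Take a witness $x$, and let $u$ consist of the products of $1,x,\dots,x^\ell$ with a basis of the function field over $K_0(x)$. This is a linearly independent tuple, of length $r$ say. For suitable $x$ and large $\ell$ we have $2\alpha(u)/(r-1)<\varepsilon$.

Let $\Delta_m$ be the iterated limit of $h(u(p_{j_1})\wedge\dots\wedge u(p_{j_m}))/H$, and let $\delta_m=2\Delta_{m+1}-\Delta_m-\Delta_{m+2}$. Since $\Delta_0=\Delta_r=0$,
\[\sum_{m\le r-2}(r-1-m)\delta_m=r\alpha(u).\]
So some $\delta_m<\varepsilon$. Put $w=u(p_{j_1})\wedge\dots\wedge u(p_{j_m})$ and $y=w\wedge u$. Then $h(y(p)\wedge y(q))=h(w)+h(w\wedge u(p)\wedge u(q))$. Hence the double limit in the statement tends to $\delta_m$ as $j_1,\dots,j_m$ vary.
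\end{proof}

\subsection{Ramification}
Let $(p_j)$ be a generic sequence of bounded degree on $\Gamma$. It defines a point $p\in\Gamma(\Omega^\VV)$. The group $G=\Gal(\Omega/\F)^\VV$ acts on $\Omega^\VV$ and preserves $\Omega$, and $p$ has a finite orbit. Let $G_1$ be the stabilizer of the algebraic closure of $\Omega(p)$. It has finite index in $G$, so $K_0=\Omega^{G_1}$ is finite over $\F$.

Let $\Sigma=\Omega(G_1p)$. Choose a tuple $q$ in $\Sigma^{G_1}$ which generates $\Omega\cdot\Sigma^{G_1}$ over $\Omega$ and includes a generator of $K_0$. Its locus is a curve $\Gamma_1$ over $K_0$. We call $(q_j)$ the \emph{reduction} of $(p_j)$. It has the following property:
\begin{equation}\label{reduced}
\text{if $\sigma\in G$ moves $q$, then $q$ and $\sigma q$ are algebraically independent over $\Omega$.}
\end{equation}

\begin{lemma}\label{reduction}
If $(p_j)$ is small, then $(q_j)$ can be chosen small, with witnesses defined over $K_0$.
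\end{lemma}
\begin{proof}
The subgroup $\Gal(\Omega/\F\Omega_H)^\VV$ of $G_1$ fixes all conjugates of $p$. So $\Sigma^{G_1}$ lies in the fraction field of $\F\otimes_{\F_H}\Omega_H(G_1p)$, on which $G_1$ acts through the second factor. We may therefore take $q$ in $\Omega_H(G_1p)$, and then $(q_j)$ is $H$-bounded.

Given a witness $x$ with $s$ conjugates under $G_1$, consider $\prod_{x'\in G_1x}(T-x')$. Its coefficients are invariant. They form a system with $s$ times the limiting height of $x$, and $s$ times its degree on $\Sigma$. A general rational combination of them is a witness for $q$, with $\varepsilon$ multiplied by at most $[\Sigma:\Omega(q)]$.
\end{proof}

\begin{proposition}\label{unram}
Let $(q_j)$ be the reduction of a small sequence. Then the genus of $\F(q_j)$, divided by $H$, tends to $0$.
\end{proposition}
\begin{proof}
Let $d$ bound the degrees, and put $e=d!$. In any compositum of conjugates of the fields $\F(q_j)$, the inertia groups have order dividing $e$. Take $y$ from Lemma~\ref{separate}, defined over such a compositum $K'$, Galois over $\F$. For $1\ne\tau\in\Gal(K'/\F)$, let $\rho_\tau(v)=1/e$ if $\tau$ is in the inertia group at $v$, and $\rho_\tau(v)=0$ otherwise. Let $\rho_1=\infty$. Let $T$ be the finite set of pairs $(\tau,q')=(\sigma|_{K'},\sigma q)$ with $\sigma q\ne q$. Put
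\[R(j,l)=\sum_{(\tau,q')\in T}\int\min\bigl(\lambda_v(y(q_j),y^\tau(q'_l)),\ \rho_\tau(v)\bigr).\]
If an inertia element at $v$ moves $q_j$, the corresponding integrand in $R(j,j)$ is at least $1/e$. So for almost all $j$, at most $de\,R(j,j)$ places of $\F$ ramify in $\F(q_j)$.

For $\tau\neq1$, the function $\rho_\tau$ is an effective $\Q$-divisor of degree $O(H)$, and so is the divisor of common zeros of two elements of $\Omega_H$. Each summand of $R$ is therefore a difference of heights of systems on $\Gamma_1\times\Gamma_1^\tau$. By \eqref{reduced} the sequence $(q_j,q'_j)$ is generic. Lemma~\ref{equi} shows that $R(j,j)/H$ and $R(j,l)/H$ have the same limit.

At a given $v$, at most $e$ elements $\tau$ contribute. Lift such a $\tau$ to an inertia element $\sigma_v$, with $\sigma_v=1$ if $\tau=1$. Then $q''_l=\sigma_v^{-1}q'_l$ is conjugate to $q_l$ over $K'$, and $y^\tau(q'_l)=\sigma_vy(q''_l)$ has proximity at least $\rho_\tau(v)$ to $y(q''_l)$. Thus
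\[R(j,l)\le de\sum_{q''}\int\lambda_v(y(q_j),y(q''_l)),\]
where $q''$ runs over the conjugates of $q$ over $K'$. The type of $q$ is invariant under $\Gal(\Omega/K_0)$, because $G_1$ fixes $q$ and has dense image in this group. So each $q''$ has the same type as $q$, and the limit of $R(j,l)/H$ is at most $d^2e\varepsilon$. Now apply Riemann--Hurwitz.
\end{proof}

\section{Curves on surfaces}\label{sec:surfaces}
\begin{fact}[Langer \cite{Langer}]\label{langer}
Let $S$ be a smooth complex projective surface and $\Delta=\sum a_iZ_i$ a $\Q$-divisor with $0\le a_i\le1$. Suppose that $(S,\Delta)$ is log canonical and that a multiple of $K_S+\Delta$ is effective. Then
\[(K_S+\Delta)^2\le3\Bigl(c_2(S)+\sum_i a_i(2g_i-2)+\sum_{P}\bigl(r_P-m_P+m_P^2/4\bigr)\Bigr).\]
Here $g_i$ is the geometric genus of $Z_i$, $P$ runs over the singular points of the support of $\Delta$, $m_P$ is the multiplicity of $\Delta$ at $P$, and $r_P\le m_P$ is the weighted number of branches.
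\end{fact}

We also use Fujita's theorem that $\pi_*\omega_{S/B}$ is nef for a fibration $\pi:S\to B$ \cite{Fujita}. It follows that $\pi_*\omega_{S/B}(Z)$ is nef for every reduced horizontal curve $Z$: the quotient by $\pi_*\omega_{S/B}$ is a direct summand of the nef bundle $(\pi_*\OO_Z)^\vee$. Finally, the class $\kappa_1$ is ample on $\overline M_{\gamma,4}$ \cite{Cornalba}. For four points on a curve of genus $\gamma$, let $J(p_0,\dots,p_3)\in M_{\gamma,4}(\Omega)$ be the moduli point. We measure its height using $\kappa_1$.

\subsection{Bounded models}
Let $\Gamma$ be a smooth projective curve of genus $\gamma$ over $\Omega_H$. Let it be defined over a finite extension $K/\F$ generated by elements of $\Omega_H$, with curve $B$. In this section intersection numbers are not normalized, and $f$ is a fiber over $B$.

A \emph{bounded model} is a smooth projective model $S\to B$, together with a non-constant $y\in K_H(\Gamma)$ defining a morphism $S\to\PP^1$ with fiber class $Y$, such that $c_2(S)$, $K_S^2$ and $K_SY$ are $O(H)$. Blowing up $O(H)$ points preserves boundedness.

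Bounded models exist. If $\gamma=0$, the proof of Tsen's theorem gives a point of height $O(H)$, and we take $S=\PP^1\times B$. If $\gamma\ge1$, start with the relatively minimal model $S_0$. It is birational to a surface of bidegree $(O(H),O(1))$ in $\PP^1\times\PP^2$, so $\chi(\OO_{S_0})\le CH$. Both $K_{S_0}^2$ and $c_2(S_0)$ are at least $-C$, so they are $O(H)$ by Noether's formula. Now resolve any $y$. A general fiber of $y$ has genus $O(H)$, so $K_SY=O(H)$. As $K_{S_0/B}$ is nef, the number of blow-ups is at most $K_SY+C$.

Write $Z_p\subset S$ for the closure of a point $p\in\Gamma(\Omega)$, and put $h_p=YZ_p$.

\begin{lemma}\label{model}
Let $S$ be a bounded model and let $p,q$ have degree at most $d$. There is a $C$, depending only on $\gamma$, $d$ and $\deg y$, such that the following hold.
\begin{enumerate}
\item $|K_SZ_p|$, $|Z_p^2|$ and $p_a(Z_p)$ are at most $Ch_p+O(H)$.
\item Suppose $h_q=O(H)$. If $h_p=O(H)$ then $Z_pZ_q=O(H)$. Otherwise $Z_pZ_q\ge h_p/C$.
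\item A derivation of $K(\Gamma)$ which extends $D$ and is defined over $\Omega_H$ gives a foliation of $S$ with $O(H)$ singular points.
\end{enumerate}
\end{lemma}
\begin{proof}
The classes $Y,f$ span a hyperbolic plane. Write $Z^\perp$ for the component of $Z$ orthogonal to it. By the Hodge index theorem, $\|Z\|^2=-(Z^\perp)^2$ is a positive semidefinite form. We have $\|K_S\|^2=O(H)$. Adjunction gives $Z_p^2\ge-2-K_SZ_p$, so $\|Z_p\|^2\le Ch_p+O(H)+\|K_S\|\|Z_p\|$. Hence $\|Z_p\|^2\le Ch_p+O(H)$, and (1) and (2) follow by Cauchy--Schwarz.

For (3), let $K_{\mathcal F}$ be the canonical class of the foliation. The number of singular points is at most $c_2(S)-K_SK_{\mathcal F}+K_{\mathcal F}^2$. Counting zeros and poles of the derivation on general fibers gives $K_{\mathcal F}f=O(1)$ and $K_{\mathcal F}Y=O(H)$. So the bound is at most $O(H)+\|K_S\|\|K_{\mathcal F}\|-\|K_{\mathcal F}\|^2\le O(H)$.
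\end{proof}

Suppose that $\Delta$ is horizontal, has multiplicity at most $1$ everywhere, and is at least twice the average of two or more distinct curves $Z_i$. Then $(S,\Delta)$ is log canonical. Since each $\pi_*\omega_{S/B}(Z_i+Z_j)$ is nef and non-zero, a multiple of $K_S+\Delta+3f$ is effective. Adding six general fibers with coefficient $1/2$, Fact~\ref{langer} gives
\begin{equation}\label{bmy}
(K_S+\Delta)^2\le3c_2(S)+3\sum a_i(2g_i-2)+\tfrac34\sum m_P^2+O(1).
\end{equation}

\subsection{Few crossings}
Assume that $H$ is infinite. Let $(p_j)$ be an $H$-bounded generic sequence, and $Z_j=Z_{p_j}$. Say that the sequence has \emph{few crossings} if for all $\varepsilon$ and $C$, there are a $C'$ and a set of indices in $\VV$ with the following property. On any surface obtained from $S$ by at most $CH$ blow-ups, any $M$ distinct curves from this set have at most $(\varepsilon M^2+C'M)H$ points lying on two or more of them.

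\begin{proposition}\label{crossings}
Suppose the sequence has few crossings, and $2g(Z_j)-2\le g$ for almost all $j$, where $0\le g=O(H)$. For each $\delta>0$ there is a set in $\VV$ such that, for large $M$, any $M$ distinct curves from this set satisfy
\[\frac1M\sum_j K_{S'}Z_j\le\tfrac32g+\delta H,\qquad \frac1{M^2}\sum_{j\ne l}Z_jZ_l\le\delta H\]
on some blow-up $S'$ of $S$. Here the curves are replaced by their strict transforms.
\end{proposition}
\begin{proof}
We choose, in order, large numbers $s_1$ and $s_2$, a small $\varepsilon$, and a large $M$. Constants $C$ will not depend on these. Let $d$ bound the degrees, and put $\bar Z=\frac1M\sum Z_j$. For a point $P$ of $S$ or infinitely near $S$, let $\mu_P$ be the multiplicity of the strict transform of $\bar Z$. If the curves have total multiplicity $k$ at $P$, then $P$ contributes at least $k^2-dk$ to $\sum_{j\ne l}Z_jZ_l$ in Noether's formula. For $M\ge2ds_2$ this gives
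\begin{equation}\label{energy}
\sum_{\mu_P>1/s_2}\mu_P^2\le CH.
\end{equation}
For $0\le s\le s_2$, obtain $S_s$ by blowing up all $P$ with $\mu_P>1/s$. Let $b(s)$ be the number of blow-ups. On $S_s$, put $\kappa(s)=K_{S_s}\bar Z-\frac32g$ and $I(s)=M^{-2}\sum_{j\ne l}Z_jZ_l$. Then $|\kappa(0)|\le CH$, and
\[\kappa(s)=\kappa(0)+\sum_{\mu_P>1/s}\mu_P,\qquad b(s)=s\kappa(s)-\int_0^s\kappa(u)\,du.\]
For $s\ge2$, apply \eqref{bmy} to $\Delta=s\bar Z$ on $S_s$. Since $\frac34k^2\le\frac78(k^2-dk)+2d^2$, the term $\frac34\sum m_P^2$ is at most $\frac78s^2I(s)$ plus $2d^2s^2/M^2$ for each singular point. By the hypothesis and Lemma~\ref{model}, these last contributions total at most $H$. The self-intersections $Z_j^2$ contribute at least $-H$ to $\Delta^2$. Therefore $2s\kappa(s)+s^2I(s)/8\le4b(s)+C_1H$, that is,
\begin{equation}\label{ode}
4\int_0^s\kappa+\frac{s^2I(s)}8\le2s\kappa(s)+C_1H.
\end{equation}
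Let $\Phi(s)=\int_0^s\kappa-C_1H/4$. By \eqref{ode}, $\Phi(s)/s^2$ is non-decreasing on $[2,s_2]$. On the other hand $\Phi(s)\le CHs+\sum(s\mu_P-1)_+$, and $\int_0^\infty(s\mu-1)_+s^{-3}ds=\mu^2/2$. So \eqref{energy} gives
\[\frac{\Phi(s_1)}{s_1^2}\log\frac{s_2}{s_1}\le\int_{s_1}^{s_2}\Phi(s)s^{-3}ds\le CH.\]
For large $s_2$ this forces $\Phi(s_1)\le H$. Take $s=\sqrt{s_1}$. As $\kappa$ is non-decreasing and at least $-CH$, we get $\kappa(s)\le CH/s$. Then \eqref{ode} gives $I(s)\le CH/s$. Let $S'=S_s$.
\end{proof}

\begin{theorem}\label{nosmall}
Let $H$ be infinite and let $(q_j)$ be the reduction of a small sequence. For every $\delta>0$, almost all quadruples satisfy $h(J(q_{j_0},\dots,q_{j_3}))\le\delta H$.
\end{theorem}
\begin{proof}
Take a bounded model $S$ of $\Gamma_1$ over $K_0$. We check that there are few crossings. Let $x\in K_0(\Gamma_1)$ witness smallness for $\varepsilon$. By Lemma~\ref{model} it has $O(H)$ base points, counting infinitely near ones. Resolve them, and let $X$ be the fiber class of $x$. For $Z$ a sum of $M$ of the curves, the Hodge index theorem gives
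\[Z^2\le 2(ZX)(Zf)/(Xf)\le C\varepsilon M^2H.\]
Since $Z_j^2=O(H)$, we have $\sum_{j\ne l}Z_jZ_l\le(C\varepsilon M^2+C'M)H$ on this resolution. A crossing on any blow-up of $S$ is either a base point of $x$ or contributes to this sum.

By Proposition~\ref{unram} we may take $g=\delta H$ in Proposition~\ref{crossings}. By averaging, any $M$ curves from a suitable set in $\VV$ include four, say $Z_0,\dots,Z_3$, with
\[(K_{S'/B}+Z_1+Z_2+Z_3)Z_0\le C\delta H.\]
Make a base change over which the four points are rational and $\Gamma_1$ has semistable reduction, and divide degrees by the degree of the base change. Let $\omega$ be the relative log canonical class of the stable model of $(\Gamma_1;q_1,q_2,q_3)$. It is relatively ample, and the stable pair has canonical singularities. So, locally on the base, sections of multiples of $\omega$ are sections of the same multiples of the pullback of $K_{S'/B}+Z_1+Z_2+Z_3$. Hence $\omega$ has degree $\psi\le C\delta H$ along $q_0$.

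On the four-pointed stable model, the section $q_0$ has self-intersection $-\psi$ and is orthogonal to the log canonical class, which has degree $2\gamma+2$ on the fibers. The Hodge index theorem gives $\kappa_1\le(2\gamma+2)^2\psi$. So $h(J)\le C\delta H$.

If almost all quadruples violated this bound, we could choose the $M$ curves so that all their quadruples did. Finally, rescale $\delta$.
\end{proof}

\subsection{A uniform Darboux theorem}
Suppose that $D$ is extended to a derivation of $\Omega(\Gamma)$. A \emph{solution} is a point $p\in\Gamma(\Omega)$ with $(Du)(p)=D(u(p))$ for all $u$ regular at $p$. The curves $Z_p$ of solutions are invariant under the foliation, so they cross only at its singular points.

\begin{lemma}\label{poincare}
Given $\gamma$ and $d$, there is an $M$ with the following property. Let $H\ge1$, let $S$ be a bounded model with $\deg y\le d$, and let the derivation be defined over $K_H$. If there are $M$ non-conjugate solutions of degree at most $d$ in $\Gamma(\Omega_H)$, then every solution of degree at most $d$ is in $\Gamma(\Omega_H)$.
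\end{lemma}
\begin{proof}
Suppose $p$ is a solution with $h_p/H$ infinite. Let $s\ge2$ and $M\ge4ds$, and let $\bar Z$ be the average of the $M$ curves. Blow up the $O(H)$ points where $s\bar Z$ has multiplicity above $1/2$. Apply \eqref{bmy} to $\Delta=Z_p/2d+s\bar Z$. By Lemma~\ref{model} the right side is at most $Ch_p$, and the left side is at least $sh_p/C-Ch_p$. Here $C$ depends only on $\gamma$ and $d$. This is absurd for $s>2C^2$.
\end{proof}

\begin{theorem}\label{darboux}
If there are infinitely many solutions of bounded degree, then there is a finite tuple $e$ such that every solution is algebraic over $\kk(e)$.
\end{theorem}
\begin{proof}
We may replace $\Omega(\Gamma)$ by any differential function field with the same algebraic closure. Choose it, with coordinates and a field of definition $K_0$, so as to minimize the $d$ for which infinitely many solutions have $[K_0(p):\F]\le d$. Let $\Theta$ be the internal set of these solutions.

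Consider a generic sequence from $\Theta$. Its reduction $q$ generates a differential field, because $Dq$ is again $G_1$-invariant, and $q$ has degree $[G:G_1]$. By minimality $G_1$ fixes $p$. So reduction does not change the curve.

Let $M$ be large. Let $H\ge1$ be least such that some $M$ points of $\Theta$ have $h(J)\le H$ on all their quadruples. Mark $2\gamma+3$ of these points. This identifies $\Gamma$ with a fiber of the universal curve, defined over $\Omega_H$, in which all $M$ points are defined over $\Omega_H$. The identification is defined over a field of degree bounded independently of $M$. A function $Du$ of bounded degree is determined by its values at sufficiently many solutions. So for large $M$ the derivation is also defined over $\Omega_H$. By Lemma~\ref{poincare}, $\Theta\subseteq\Gamma(\Omega_H)$. Applying the lemma again with larger $d$, all solutions lie in $\Gamma(\Omega_H)$. If $H$ is finite we are done, since $\Omega_H$ is then algebraic over $\kk(t)$.

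Suppose $H$ is infinite. Take a non-constant sequence $(p_j)$ in $\Theta$, indiscernible over all the data. It has few crossings by Lemma~\ref{model}(3). We claim that it is small. Given $n\ge3$, apply Proposition~\ref{crossings} with $\delta=1/n$ and $g=CH$ to a large finite set of terms. By averaging, there are $Z_1,\dots,Z_n$ such that
\[(K_{S'/B}+Z_1+\dots+Z_n)Z_j\le CH\]
for a third of the terms, with $C$ independent of $n$. The nef bundle $\pi_*\omega_{S'/B}(Z_1+\dots+Z_n)$ is globally generated after a twist of degree $2g(B)+1$. The ratio $x$ of two general sections has degree between $n-2$ and $Cn$ on $\Gamma$, and $h(x(p_j))\le CH$ for these terms. By indiscernibility and saturation, a single such $x$ works for all $j$. It is defined over $\Omega_H$ by interpolation. This proves the claim.

By Theorem~\ref{nosmall} and indiscernibility, all quadruples from $(p_j)$ have $h(J)=o(H)$. This contradicts the choice of $H$.
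\end{proof}

\section{Branch divisors}\label{sec:branch}
\subsection{Frames and covers}
\begin{definition}
A \emph{frame} consists of a countable elementary substructure, the \emph{base}, and two sequences indexed by $\Q$, the \emph{rows} and the \emph{columns}, mutually indiscernible over the base. We require that the type of finitely many columns, over all rows and all later columns, be finitely satisfiable in the base; and likewise with rows and columns exchanged.
\end{definition}

Two mutually indiscernible sequences indexed by $\omega+\Q$ give a frame, whose base is the Skolem hull of the two $\omega$-parts. When we use finite satisfiability, we say that we \emph{move} terms into the base. We allow the row sequence to be constant.

Let $E$ be the intersection of $\F$ with the base. Let $A_i$ and $B_j$ be the intersections of $\F$ with the Skolem hulls, over the base, of row $i$ and column $j$. These are relatively algebraically closed differential subfields of $\F$. Write $A,B$ for a fixed pair of them. Subscripts $i,j$ on other objects denote the copies given by the same Skolem terms.

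Let $H\ge0$ lie in the base. Transferring a linear relation to the smaller model gives the following.
\begin{itemize}
\item The $A_i$ and $B_j$ are linearly disjoint over $E$. The $B_{j,H}$ are linearly disjoint over $E_H$.
\item $A$ is linearly disjoint from $\F_H$ over $A_H$, and likewise for $B$ and $E$.
\item $\F_HA$ and $\F_HB$ are linearly disjoint over $\F_HE$.
\item $A$ is linearly disjoint over $E_H$ from the part of $\F_H$ lying in the hull of the columns.
\end{itemize}

Let $z\in\F$ have degree $d$ over $AB$. Choose finite tuples $a\in A$ and $b\in B$ such that the minimal polynomial of $z$ has coefficients in $E(a,b)$. Taking loci over $E$ gives a cover $X\to V\times W$. Call a prime divisor of $V\times W$ \emph{mixed} if it dominates both factors. Let $Z$ be the union of the mixed divisors whose valuations ramify in $X$.

Let $a^*\in E(a)$ generate the field of definition of the fiber of $Z$ over $a$, and define $b^*$ symmetrically. Enlarging $a$ and $b$ replaces $Z$ by the mixed part of its preimage. So the fields $E(a^*)$ and $E(b^*)$ depend only on $AB(z)$.

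A \emph{branch prime} is a prime $\pp$ of $\bar A\otimes_{\bar E}\bar B$, minimal over the ideal of $Z$. Its residue field contains copies of $\bar A$ and $\bar B$, which fail to be independent over $\bar E$ by exactly one transcendence degree. Let $A_\pp\subseteq\bar A$ be the smallest algebraically closed extension of $\bar E$ over which these copies are independent, and define $B_\pp$ symmetrically. These are canonical bases in algebraically closed fields. The field $\overline{E(a^*)}$ is the algebraic closure of finitely many $A_\pp$ and contains all of them. The same holds for $b^*$.

\subsection{Slices}
Let $A_\pp$ have transcendence degree $n$ over $\bar E$. Amalgamate $n$ copies of the residue field of $\pp$ independently over $\bar A$. Each new copy of $\bar B$ lowers the transcendence degree of $A_\pp$ over the previous copies; otherwise the canonical base $A_\pp$ would already be algebraic over them. Each copy has only one transcendence degree of dependence on $\bar A$. It follows that the $n$ copies of $\bar B$ are independent over $\bar E$, and that $A_\pp$ is algebraic over them.

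Identify these copies with $\bar B_{j_1},\dots,\bar B_{j_n}$. We obtain an embedding
\[\iota:A_\pp\to\overline{B_{j_1}\cdots B_{j_n}}.\]
Let $x\in A_\pp$ be a tuple over which $A_\pp$ is algebraic, with locus $U$. Let $Y_j\subset U$ be the divisor that $\pp$ defines over column $j$. Then $Y_{j_1},\dots,Y_{j_n}$ cross transversally at $\iota(x)$, by generic smoothness. Call $\iota(x)$ a \emph{slice point}. We use two properties.
\begin{enumerate}
\item[(S1)] Fix $j_1<\dots<j_{n-1}$ and let $j=j_n$ vary above them. The slice points $\zeta_j$ form an indiscernible sequence of distinct points on a curve $\Gamma$. This curve contains a slice point for every column other than $j_1,\dots,j_{n-1}$.
\item[(S2)] Fix $j_n$ and use disjoint sets of $n-1$ other columns. The slice points are independent over $\bar B_{j_n}$, with the same type over it. So the copy of $B_\pp$ in $\bar B_{j_n}$ is algebraic over $E$ and finitely many of them.
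\end{enumerate}

\emph{For the rest of this section}, fix $H\ge1$ in the base and suppose that $z$ is algebraic over $AB_H$. We apply the definitions above with $E_H$ and $B_H$ in place of $E$ and $B$, and drop the subscript $H$ from these two fields. The row $a$ may have any height.

\begin{proposition}\label{invariant}
If $\pp$ is $D$-invariant, then $A_\pp$ and $B_\pp$ are algebraic over $E\kk$.
\end{proposition}
\begin{proof}
The amalgam above is a differential field. In it, $A_\pp$ is the intersection of $\bar A$ with the algebraic closure of the copies of $\bar B$. So $A_\pp$ is a differential field and $\iota$ commutes with $D$. By symmetry $B_\pp$ is a differential field too. Choose $x$ with $Dx\in\bar E(x)$. Then the $\zeta_j$ are solutions for a derivation of $\Omega(\Gamma)$.

By Theorem~\ref{darboux} and (S2), the copies of $B_\pp$ along an interval of columns have finite total transcendence degree over $E\kk$. So one copy is algebraic over $E\kk$ and earlier copies. Moving the earlier columns into the base shows that $B_\pp$ is algebraic over $E\kk$.

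A differential field is linearly disjoint from $\kk$ over its own constants. So $B_\pp$ has a transcendence basis $c$ over $E$ consisting of constants. In the residue field of $\pp$, the ideal of $c$ over $\bar A$ is principal and $D$-invariant. A generator with one coefficient equal to $1$ has all its coefficients in $\kk$. The field $A_\pp$ is algebraic over $E$ and these coefficients.
\end{proof}

\subsection{Avoiding the branch divisor}
\begin{proposition}\label{avoid}
Suppose $\pp$ is not $D$-invariant. We can choose $x$, a smooth affine model $U$, and tuples $g_j$ generating $\OO_U(Y_j)$, uniformly in the column $j$ and defined over $\Omega_H$, so that
\[h\bigl(1:g_{j_1}(x):\dots:g_{j_N}(x)\bigr)\le C\sqrt N\,(h(a)+H)\]
for any $N$ columns, with $C$ independent of $N$.
\end{proposition}
\begin{proof}
Put $H'=h(a)+H$. Twice below we construct an exceptional closed set over $\Omega_H$. By elementarity it can be chosen in the hull of the columns, and then the row avoids it.

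\emph{Step 1: an integral function with a pole.} Let $\theta$ be a tuple generating the integral closure of $E[a,b]$ in $E(a,b,z)$. Multiply it by an internal polynomial in $t$ of degree $O(H)$, chosen in $B$, so that $\theta$ is integral at each finite place where $a$ is. For any finite set of columns, \eqref{reg} gives
\begin{equation}\label{theta}
h\bigl(1:(\theta_j,D\theta_j)_j\bigr)\le CH',
\end{equation}
with $C$ independent of the set. Enlarge $a$ and $b$ so that $\theta$ and $D\theta$ are functions on $X$.

Some entry of $D\theta$ has a pole at a ramified prime above $\pp$. Otherwise $D$ would preserve the local ring at that prime. A uniformizer of $\pp$ lies in the square of its maximal ideal, so $D$ would preserve $\pp$. Hence some coefficient $\varphi\in E(a,b)$ of the characteristic polynomial of this entry has a pole along $\pp$.

\emph{Step 2: comparing the sheets.} We claim that for any $m$ columns,
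\begin{equation}\label{phi}
h\bigl(1:\varphi_{j_1}(a):\dots:\varphi_{j_m}(a)\bigr)\le CH',
\end{equation}
with $C$ independent of $m$. The fiber products of the covers $X_j\to V$ are geometrically irreducible. Otherwise some $z_j$ would have degree less than $d$ over $a$, earlier $z_l$, and the relative algebraic closure of the columns involved. Moving the earlier columns into the base would lower its degree over $AB_j$.

Take $N$ consecutive blocks of $m$ columns. Let $X^s$ be the fiber product for block $s$, and let $y_s$ be the system $(1:(\theta_j,D\theta_j)_j)$ on it. Let $\bar y_s$ be $d^{-m}$ times the system on $V$ formed by the coefficients of the norm of a generic linear form in $y_s$. By Gauss's lemma, $h(\bar y_s(a))$ is the average of $h(y_s)$ over the fiber above $a$. At each place, a given sheet of a given $X_j$ occurs in a fraction $1/d$ of this fiber. So $d^2h(\bar y_s(a))$ bounds the left side of \eqref{phi} for block $s$.

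Let $\Lambda=(1:a)+Hf$, as a system on $V$, and let $r=\dim V$. On the fiber product of all the blocks, put $P=\sum_s(y_s+\Lambda)$ and $Q=\sum_s\bar y_s$. Divide intersection numbers by the degree of this product over $V$. By the projection formula, $y_s$ and $\bar y_s$ have the same product with any $r$ classes not involving block $s$. Thus
\[P^rQ\le P^{r+1}+C_mN^rH,\qquad P^{r+1}\ge N^{r+1}H.\]
For large $N$, Lemma~\ref{siu} applies to $P$ and $Q/(4r+4)$. With \eqref{theta} it gives $\sum_sh(\bar y_s(a))\le CNH'$. So \eqref{phi} holds for some block, hence for all by indiscernibility.

\emph{Step 3: generators.} Choose $x$ so that $\bar E(x)$ is algebraically closed in $\bar E(a,x)$, and make the analogous choice of parameters for $Y_j$. Let $V'$ be a sufficiently small smooth affine model of $\bar E(a,x)$. The divisor of $\pp$ is then the only mixed component of the preimage of the family $Y_j$. So $\varphi_j$ has a pole along every component of the preimage of $Y_j$ in $V'$.

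Choose generators $g_j$ of $\OO_U(Y_j)$. The ideal of regular functions $u$ on $V'$ with $ug_j\subseteq\OO+\varphi_j\OO$ has codimension at least $2$. Let $\xi=(\xi_1,\dots,\xi_r)$ be a Noether normalization of $V'$. The ideal contains two coprime elements $F_j,G_j$ of the internal ring $\kk[t,\xi]$, of degree at most $C$ in $\xi$ and at most $CH$ in $t$. Multiply $g_j$ by a polynomial in $t$ of degree $O(H)$. We may then assume that $F_jg_j$ and $G_jg_j$ are linear expressions in $\varphi_j$, whose coefficients are polynomials on $V'$ of bounded degree, integral at finite places, with poles of order at most $CH$ at $t=\infty$.

Consider the polynomials of degree at most $\ell$ in $\xi$ and $\ell H$ in $t$. They form a space of dimension $(\ell H+1)\binom{\ell+r}{r}$. By the Koszul sequence, the combinations of $F_j$ and $G_j$ within these degree bounds form a subspace of codimension at most $C\ell^{r-1}H$. So for $\ell\le C\sqrt N$ large enough, some $\Phi\ne0$ lies in all $N$ subspaces. Evaluating at the row,
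\[h(1:(g_j)_j)=h(\Phi:(\Phi g_j)_j)\le C\ell H'+h(1:(\varphi_j)_j).\]
Now use \eqref{phi}.
\end{proof}

Shrink $U$ so that no $n+1$ of the $Y_j$ meet. Among $N$ given columns, each $n$-element set $I$ has a slice point $\zeta_I$. Let $g_j^0$ be a general $\kk$-combination of the entries of $g_j$. It generates $\OO(Y_j)$ at every $\zeta_I$ with $j\in I$.

\begin{proposition}\label{onerow}
Suppose the row lies in the base, and $a$ is algebraic over $E(a^*)$. Then $a\in\F_H$.
\end{proposition}
\begin{proof}
Here $a$ is a generic point of $V$ over $\Omega_H$. Let $\pp$ be non-invariant, and let $L=(1:(g_j)_j)$ be the system on $U$ given by $N$ columns. The monomials $\prod_{j\in I}(g^0_j)^{e_j}$ with all $e_j\ge1$ are linearly independent, as one sees from their Laurent expansions at the $\zeta_I$. So $L^n\ge\binom Nn$ on a projective model of $U$. For the system $\Lambda=(1:x)$ we have $L^{n-1}\Lambda\le CN^{n-1}$. By Siu's inequality, $L-(N/C)\Lambda$ is big for a constant $C$ independent of $N$. So
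\[(N/C)\,h(x)\le h(L(x))+C_NH\le C\sqrt N\,h(a)+C_NH.\]
Thus $h(x)\le\varepsilon h(a)+O(H)$ for every $\varepsilon$. For invariant $\pp$ we have $x\in\Omega_H$ by Proposition~\ref{invariant}. Since $a$ is algebraic over $E$ and finitely many such $x$, we get $h(a)\le h(a)/2+O(H)$.
\end{proof}

\begin{proposition}\label{onescale}
Suppose $H$ is infinite and $a\in\F_H$. Then there is a finite tuple $e$ such that $b^*_j$ is algebraic over $\Omega_{o(H)}(e)$ for all $j$ in some interval.
\end{proposition}
\begin{proof}
Proposition~\ref{invariant} handles the invariant primes. Let $\pp$ be non-invariant. We show that the sequence $\zeta_j$ of (S1) is small on any bounded interval whose closure lies above $j_{n-1}$.

Fix $N$ columns, and work over a curve over which everything is defined, with normalized degrees. Let $\cS_0$ be the vector bundle spanned by the following products: a monomial of degree at most $C$ on $U$, times at most two entries of $g_j$ for each $j$ in some $n$-element set $I$. Obtain $\cS$ by adjoining the entries of $g_j\prod_{i\in I}(g^0_i)^2$ for $j\notin I$. Since no $n+1$ of the divisors meet, these new functions already lie in the generic fiber of $\cS_0$ when $C$ is large. So the two bundles have the same rank, which is at most $CN^n$.

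The copies $x_i$ of $x$ are Zariski dense in $U$. Evaluation at suitable ones embeds $\cS$ in a sum of line bundles, of the same total rank. By Proposition~\ref{avoid},
\[\deg\cS\le CN^n\sqrt N\,H.\]
For a lower bound, consider the functionals
\[s\mapsto\Bigl(s\Big/\prod_{i\in I}(g_i^0)^2\Bigr)(\zeta_I).\]
On each generator at most one of them is non-zero. Together they map $\cS_0$ onto a sum of line bundles of degree at most $CH$. They map $\cS$ onto a sum of line bundles of degrees at least
\[h_I=h\bigl(1:(g_j(\zeta_I))_{j\notin I}\bigr).\]
As $\cS_0$ is globally generated, $\deg\cS\ge\operatorname{length}(\cS/\cS_0)\ge\sum_I(h_I-CH)$. So some $I$ has $h_I\le C\sqrt N H$.

This condition depends only on the position of $I$ among the $N$ columns. We may therefore take $I=\{j_1,\dots,j_{n-1},j\}$, with $j$ ranging over the given interval and the other $N-n$ columns fixed outside it. A general combination of the entries of their tuples $g$ has at least $N-n$ poles on $\Gamma$, by (S1). Its values at the $\zeta_j$ have height at most $C\sqrt NH$. This proves smallness.

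Apply Theorem~\ref{nosmall}. For each $\delta$ we can fix three terms of the reduction so that $u_j=J(q_{l_1},q_{l_2},q_{l_3},q_j)$ has height at most $\delta H$ for infinitely many $j$. The pairs $(\zeta_j,u_j)$ lie on a curve which is finite over the second coordinate and has degree bounded independently of $\delta$. By indiscernibility and saturation, there is one such curve that works for all $j$ in the interval, with $h(u_j)=o(H)$. So the $\zeta_j$ are algebraic over $\Omega_{o(H)}$ and a fixed finite tuple. Conclude by (S2), using finitely many primes and a common interval.
\end{proof}

\section{Descent}\label{sec:descent}
We return to the original meaning of $E$ and $B$.

\subsection{Removing the higher scales}
\begin{lemma}\label{finite}
Let $L\subseteq\F$ be relatively algebraically closed. Suppose $L$ contains $a^*$, the parameters defining the cover, and $b_j$ for infinitely many $j$. For these $j$, there are only finitely many fields $L(a,z_j)$.
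\end{lemma}
\begin{proof}
There is an open set $V^0\subseteq V$, independent of $j$, over which $X_j$ is finite \'etale away from $Z$, and on which the fiber of $Z$ depends only on the value of $a^*$. The function $a^*$ is constant on the locus of $a$ over $L$. So every $X_j$ is finite \'etale over the part of this locus lying in $V^0$. Its geometric fundamental group is finitely generated, so there are finitely many fields $\bar L(a,z_j)$. By regularity, $L(a,z_j)=\F\cap\bar L(a,z_j)$.
\end{proof}

\begin{lemma}\label{closed}
Let $A$ be the intersection of $\F$ with a countable elementary substructure containing $H$. Then $\F_HA$ is relatively algebraically closed in $\F$.
\end{lemma}
\begin{proof}
Since $t\in A$, we may assume $H\ge1$. Suppose $z\notin\F_HA$ is algebraic over $\F_H(a)$, with $a\in A$ of least transcendence degree over $\F_H$. Let $b\in\F_H$ list the coefficients of an equation for $z$. A coheir sequence in the type of $(b,z)$ gives a frame whose base is the given substructure and whose row is the constant $a$. Adjoining to $a$ elements of $A$ algebraic over $A_H(a)$, we are in the setting of Proposition~\ref{onerow}.

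If $a$ is algebraic over $A_H(a^*)$, then $a\in\F_H$ and so $z\in\F_H$. Otherwise minimality gives $L:=\F_H(a^*)^\rel\subseteq\F_HA$. By Lemma~\ref{finite}, $z_j\in\F_HA(z_l)$ for some $l<j$. Moving column $l$ into the base gives $z_j\in\F_HA$. Both cases are contradictory.
\end{proof}

\begin{proposition}\label{descent}
Let $z\in\F$ be algebraic over $AB$.
\begin{enumerate}
\item If $Z$ is empty, then $z\in AB$.
\item Let $H\ge0$ be in the base, and suppose $a^*$ or $b^*$ is algebraic over $E\F_H$. Then $AB(z)=AB(z')$ for some $z'\in\F_H$ whose minimal polynomial over $AB$ has coefficients in $A_HB_H$. In particular the cover can be defined over $E_H$, with $a,b,a^*,b^*\in\F_H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E'=E$ in (1) and $E'=E\F_H$ in (2). By symmetry, assume $a^*$ is algebraic over $E'$. Let $L_j=(E'B_1\cdots B_j)^\rel$ and $L=\bigcup_jL_j$. For large $j$, $a$ is free from $L$ over $L_j$. So Lemma~\ref{finite} and regularity give $l<j$ with $z_j\in L_j(a,z_l)$. Move the columns before $j$ into the base. We get $z\in A\cdot(E'B)^\rel$. This proves (1). In case (2), Lemma~\ref{closed} gives $z\in\F_HAB$.

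By the linear disjointness properties of frames, $AB$ is free from $\F_H$ over $A_HB_H$. So $z\in AB\cdot(A_HB_H)^\rel$. It remains to see that $AB$ is regular over $A_HB_H$, for then every intermediate field descends. Certainly $AB_H$ is regular over $A_HB_H$. By Lemma~\ref{closed}, $B$ is regular over $B\cap E\F_H=EB_H$. As $B$ is free from $AB_H$ over $EB_H$, the field $AB$ is regular over $AB_H$.
\end{proof}

\subsection{The intrinsic scale}
To pass to a \emph{subframe}, choose finitely many rows and columns, and intervals of rows and columns avoiding them. Add the chosen terms to the base, together with an increasing $\omega$-sequence just before each interval.

This does not change the minimal polynomial of $z$. Indeed, let $E',A',B'$ be the new fields, and let $u\in A'B'$ be algebraic over $AB$. The field $E'$ is free from $AB$ over $E$, and $A',B'$ are free over $E'$. Specializing the parameters from $E'$ to $\bar E$ shows that $u\in\bar A\bar B$. So $u$ has no mixed branch divisor, and $u\in AB$ by Proposition~\ref{descent}(1). Thus the cover, $a^*$, $b^*$, and the slice points are unaffected.

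Recall that $A_0=A\cap\kk$ and $B_0=B\cap\kk$ denote the elements of height $0$.

\begin{theorem}\label{main}
In any frame, $(AB)^\rel=AB\cdot\overline{A_0B_0}$.
\end{theorem}
\begin{proof}
Let $z\in(AB)^\rel$. By Proposition~\ref{descent} with $H=0$, it suffices to show that $b^*$ is algebraic over $E\kk$. It is enough to do this in a subframe. For then the $b^*_j$ in an interval have finite transcendence degree over $E\kk$, and we can move earlier columns into the original base.

\emph{The invariant.} Fix finitely many branch primes $\pp$ such that $b^*$ is algebraic over the $B_\pp$. For each, let $x$ generate over $\bar E$ the field of definition of the divisor that $\pp$ cuts out on the locus of $b^*$ over $\bar A$. Use this $x$ to form slices, with $Y_j$ parametrized by $b^*_j$, and count all conjugates of a slice point over $\bar E$ and the $b^*_j$ as slice points.

For a set $w$ of $m$ columns, consider a curve $\Gamma$ arising from $n-1$ of them as in (S1), with four slice points on it coming from four other columns of $w$. Let $J(w)$ be the finite set of moduli points of all these configurations, for all the chosen primes. Let $\eta(w)\ge1$ be the least hyperinteger bounding their heights. We have three properties.
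\begin{enumerate}
\item[(a)] $J(w)$ is algebraic over $E$ and the $b^*_j$ with $j\in w$.
\item[(b)] If $m$ is large, each $b^*_j$ with $j\in w$ is algebraic over $E$, $J(w)$, and the other columns of $w$.
\item[(c)] If Proposition~\ref{descent}(2) applies to $H$ in a subframe, then $J(w)\subseteq\Omega_H$ for all $w$ in that subframe.
\end{enumerate}
Property (a) is clear. Property (b) follows from (S2), because a curve with three marked points has finitely many automorphisms. For (c), note that $J(w)$ depends only on the fields $\bar E(x)$ and $E(b^*)$. After descent we may choose $U$ and the $Y_j$ over $\Omega_H$, and then the curves and slice points, being components of their intersections, are defined over $\Omega_H$. Fix $m$ as in (b).

\emph{All ratios $\eta(w)/\eta(w')$ are finite.} Suppose not. Any two sets $w$ are joined by finitely many moves of one column within its gap. By indiscernibility there is a family $w_j$, with one column $j$ moving in an interval, along which $\eta(w_j)$ is monotone with infinite ratios.

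Pick $j_0$ in this interval and let $H=\eta(w_{j_0})$. Pass to a subframe whose base contains $w_{j_0}$ and whose columns lie on the side where $\eta(w_j)<H$. By (b) and Proposition~\ref{descent}, $a^*$ is algebraic over $\F_H$ and the new base. Keep this base, and now take columns on the other side of $j_0$, adding new $\omega$-sequences to get a frame. Apply Proposition~\ref{descent} again, this time to $a^*$. It shows that these $b^*_j$ are algebraic over $\F_H$ and a fixed finite tuple. By (a), the sets $J(w_j)$ together have finite transcendence degree over $\Omega_H$. But the fields $\Omega_{\eta(w_j)}$ form an infinite chain of algebraically closed extensions of $\Omega_H$, and each $J(w_j)$ lies in its own field and in no smaller one. This is a contradiction.

\emph{Conclusion.} Let $H=\eta(w)$ for some $w$. By (b), in a subframe containing $w$ in its base, $b^*$ is algebraic over $E\F_H$. If $H$ is finite, then $E\F_H=E\kk$ and we are done.

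Suppose $H$ is infinite. Descend the cover by Proposition~\ref{descent}, and apply Proposition~\ref{onescale}. On an interval, the $b^*_j$ have finite transcendence degree over $\Omega_{o(H)}$. So in a further subframe, $b^*_j$ is algebraic over $E$ and a tuple of height $o(H)$. For a fixed form of the equations, let $H_j$ be the least possible height of this tuple, rounded up. This is a definable function of column $j$, hence monotone in $j$. So on a subinterval it is bounded by its value $H'=o(H)$ at some other column. Add that column to the base. By (c), $\eta(w')=O(H'+1)$ for all $w'$ in the resulting subframe. This contradicts the finiteness of $\eta(w)/\eta(w')$.
\end{proof}

\section{Stability and NIP}\label{sec:end}
Let $\phi(\bar x,\bar y)=\exists\bar z\,\theta(\bar x,\bar y,\bar z)$ have algebraic witnesses, in the language of fields or of valued fields. Suppose that $\phi(a_i,b_j)$ holds throughout a frame. By Theorem~\ref{main}, a witness is a rational function of tuples $a'_i\in A_i$ and $b'_j\in B_j$, and of an element $c$. Here $c$ is a root of a monic polynomial whose coefficients are integer polynomials in the entries of $a'_i,b'_j$ that lie in $\kk$.

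Let $\psi(a'_i,b'_j)$ say that for some root $c$ of this polynomial, the rational expression is defined and satisfies $\theta$. This is a formula of the algebraically closed (valued) field $\Omega$. Every such root lies in $\kk\subseteq\F$. So $\psi$ implies $\phi$ for \emph{all} tuples from $\F$ whose designated entries lie in $\kk$.

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose $\phi$ has algebraic witnesses and is unstable. Take an indiscernible sequence $(a_i,b_i)$ indexed by $\omega+\Q+\omega^*$, with $\phi(a_i,b_j)$ if and only if $i<j$. Let the base be the hull of the two ends. The $a_i$ for negative rational $i$, and the $b_j$ for positive rational $j$ in reverse order, form a frame. We obtain $\psi$ and Skolem terms $a'_i,b'_j$. By indiscernibility, $\psi(a'_i,b'_j)$ holds for all rational $i<j$. It fails for $i>j$, because it implies $\phi$. This contradicts the stability of algebraically closed fields.

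A formula with one existential quantifier is a disjunction of formulas of the form $\exists z\,(\bigwedge P_l=0\wedge Q\ne0)$. Where all the $P_l$ vanish identically in $z$, this is quantifier-free. Elsewhere it has algebraic witnesses. Finally, choosing a basis turns a formula with algebraic witnesses in a finite extension into one in $\C(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose $\phi$ has algebraic witnesses and the independence property. Consider the ordered bipartite graph with both sides $\omega+\Q$, which is generic on $\Q\times\Q$ and in which all other pairs are edges. By the Ramsey property of ordered bipartite graphs \cite{CPT}, there is a generalized indiscernible $(a_i),(b_j)$ indexed by this graph, with $\phi(a_i,b_j)$ exactly on the edges.

Let the base be the hull of the $\omega$-parts. A complete bipartite subgraph of $\Q\times\Q$ with both sides of order type $\Q$ gives a frame. The resulting $\psi$ holds on all edges by indiscernibility, and fails on non-edges. This is impossible, as algebraically closed valued fields are NIP \cite[Appendix A]{Simon}.

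For a formula $\exists z\,\theta$ with one variable, distinguish whether or not $z$ is a root of a non-zero polynomial occurring in $\theta$. The first case has algebraic witnesses. In the second case the condition on $z$ is open, so it has a solution in $\C(t)$ if and only if it has one in $\C((t))$. The valued field $\C((t))$ is NIP \cite[Appendix A]{Simon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
If no $N$ works, there is an internal counterexample in $\F$ with $N$ infinite. Choose a frame inside it, and let $z^n=a-b$. The mixed branch divisor is the diagonal, so $a^*=a$ and $b^*=b$. By the proof of Theorem~\ref{main}, Proposition~\ref{descent}(2) applies with $H=0$. So $E(a)=E(c)$ and $E(b)=E(c')$ for some $c,c'\in\kk$, and the diagonal is defined over $E\cap\kk$ in these coordinates. Hence one M\"obius transformation over $E$ makes all rows and columns of the frame constant. Apply it to the whole counterexample.

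The cross-ratios $(a_i-b_j)(a_k-b_l)/((a_i-b_l)(a_k-b_j))$ are still $n$th powers. So for any row $a_i\neq\infty$, and constant columns $b_j,b_l$, the function $(a_i-b_j)/(a_i-b_l)$ is an $n$th power. If $a_i$ were non-constant, it would be a map $\PP^1\to\PP^1$ ramified at every point above five values, contrary to Riemann--Hurwitz. The same applies to the columns. So all $2N$ points are constant, a contradiction.
\end{proof}

\end{document}
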